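\documentclass{amsart}
\usepackage{hyperref}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hm}{\mathcal{H}^m}

\begin{document}
\title[A Short Proof of the Density Theorem]{A Short Proof of the Density Theorem in Finite-Dimensional, Strictly Convex Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marstrand, Mattila and Wilson that density one characterizes rectifiable sets in finite-dimensional, strictly convex Banach spaces. The proof does not appeal to the Marstrand--Mattila rectifiability criterion, and it shows that lower density close to one already implies rectifiability.
\end{abstract}
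\maketitle

\section{Introduction}

By Lebesgue's theorem, a measurable subset of $\mathbb{R}^d$ has density one at almost all of its points. For a set $E$ of finite $m$-dimensional Hausdorff measure, the corresponding quantity is
\begin{align*}
\Theta^m(E,x):=\lim_{r\to0^+}\frac{\Hm(E\cap B(x,r))}{(2r)^m},
\end{align*}
and this limit may fail to exist almost everywhere on $E$. In Euclidean space it equals one almost everywhere on $E$ exactly when $E$ is $m$-rectifiable. This was shown by Besicovitch \cite{Bes} for $m=1$ in the plane, by Marstrand \cite{Mar} for $m=2$ in $\mathbb{R}^3$, and by Mattila \cite{Mat75} in all dimensions. Preiss \cite{Pre} later proved that the existence of a positive and finite density suffices, and Pigati \cite{Pig} has recently simplified the main rigidity step of that proof. Both of these arguments rely on the inner product.

In a general metric space, rectifiable sets have density one by a theorem of Kirchheim \cite{Kir}. The converse was obtained for $m=1$ by Preiss and Ti\v{s}er \cite{PT}, for certain norms on homogeneous groups by Julia and Merlo \cite{JM}, and for strictly convex norms by Wilson \cite{Wil}. This last result is the subject of the present article.

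\begin{theorem}[\cite{Wil}, Theorem 1.1]\label{mainthm}
Suppose that $X$ is a finite-dimensional, strictly convex Banach space and that $E\subset X$ is $\Hm$-measurable with $\Hm(E)<\infty$. Then $E$ is $m$-rectifiable exactly when $\Theta^m(E,x)=1$ at $\Hm$-almost every point $x$ of $E$.
\end{theorem}

With no extra work, our argument gives a stronger form of the difficult implication, in terms of the lower density $\Theta^m_*$. The Euclidean case is contained in \cite{Pre} and the case $m=1$ in \cite{PT}.

\begin{theorem}\label{gapthm}
For each such $X$ and each positive integer $m$ there is a $\delta>0$ with the following property. If $E\subset X$ is $\Hm$-measurable, $\Hm(E)<\infty$, and $\Theta^m_*(E,x)>1-\delta$ for $\Hm$-almost every $x\in E$, then $E$ is $m$-rectifiable.
\end{theorem}

The proofs in \cite{Mar,Mat75,Wil} have two stages. First, $E$ is shown to be approximately symmetric about its own points, and repeated reflections are used to approximate $E$ by planes, which may turn as the scale changes. Second, rectifiability is deduced from two projection lemmas: such a set has null projections if it is purely unrectifiable, and yet it has a large projection. The second stage is now known as the Marstrand--Mattila criterion, and it remains a substantial argument in the modern accounts \cite[Chapter 16]{Mat95} and \cite[Chapter 5]{DL}.

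Our main simplification is to replace the whole second stage by one magnification about one point. Given a projection $P$, we choose a fiber of $P$ about which no cylinder carries too much mass, and we magnify a purely unrectifiable set about its point nearest to that fiber. The limit is an $m$-plane $V$. If the fiber misses the set, then $P|_V$ is not surjective, and if the fiber meets the set, then $P|_V$ is not injective. These are the same condition. Thus in both cases $V$ contains a line parallel to the fiber, and this puts too much mass in a cylinder. No projection has to be measured and no family of holes has to be covered. The first stage is shortened by passing to the limit before reflecting. The symmetry is then exact, and a closed group takes the place of the iterated approximate reflections.

Several of the ideas used here are borrowed. The reflection property, and its proof by comparison with a union of two balls, come from \cite{Mar,Mat75}; that strict convexity is enough for it is Wilson's observation. Working with weak limits of magnified measures is the method of Preiss. The fact that the set must turn vertical at the edge of a hole in its projection is the idea behind Marstrand's and Mattila's lower bound for projections (see \cite[Lemma 5.2]{Mat75}), and rescaling about a nearest point of a projection also occurs in \cite[Section 2]{Pig}. Selecting fibers by the maximal function of a projected measure is familiar from quantitative rectifiability, as in David and Jerison \cite{DJ}. We assume none of the results of these papers.

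Section \ref{prelim} lists the textbook facts that we do assume. Section \ref{s:main} shows that limits are planes, and Section \ref{s:proj} contains the projection argument. The two theorems are deduced in Section \ref{s:argument}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim}

Throughout, $(X,\|\cdot\|)$ is a real, finite-dimensional Banach space which is \emph{strictly convex}, meaning that $\|x+y\|<\|x\|+\|y\|$ for linearly independent $x$ and $y$. We fix an integer $m\geq1$; for $m=0$, Theorem \ref{mainthm} concerns finite sets and is trivial. The ball $B(x,r)$ is closed, and $|S|$ is the diameter of $S$. Hausdorff measure is normalized by
\begin{align*}
\Hm_R(E):=\inf\Big\{\sum_i|S_i|^m~:~E\subset\bigcup_iS_i,\ |S_i|\leq R\Big\},\qquad \Hm(E):=\sup_{R>0}\Hm_R(E).
\end{align*}
The densities $\Theta^m_*$ and $\Theta^{*m}$ are defined like $\Theta^m$, with the lower and the upper limit. On a $k$-dimensional subspace $V\subset X$, we write $\lambda_V$ for the multiple of Lebesgue measure that gives balls of radius $r$ the mass $(2r)^k$.

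\begin{definition}
A set is $m$-rectifiable if $\Hm$-almost all of it is covered by countably many Lipschitz images of subsets of $\mathbb{R}^m$. It is purely $m$-unrectifiable if all of its $m$-rectifiable subsets are $\Hm$-null.
\end{definition}

These notions do not depend on the norm. A measurable set of finite measure that is not $m$-rectifiable contains a purely $m$-unrectifiable Borel set of positive measure \cite[Theorem 15.6]{Mat95}.

\begin{definition}
For subsets of $X$, we write $K_j\to T$ if each point of $T$ is the limit of a sequence $x_j\in K_j$, and each cluster point of any sequence $x_j\in K_j$ lies in $T$.
\end{definition}

We need three standard theorems. The first holds in all separable metric spaces, and the other two do not depend on the choice of norm.

\begin{theorem}[\cite{Fed}, 2.10.19]\label{density}
Let $E\subset X$ be $\Hm$-measurable with $\Hm(E)<\infty$. Then $\Theta^{*m}(E,x)\leq1$ for $\Hm$-almost every $x\in E$, and $\Theta^m(E,x)=0$ for $\Hm$-almost every $x\notin E$. In particular, if $F\subset E$ is measurable, then $\Theta_*^m(F,x)=\Theta_*^m(E,x)$ for $\Hm$-almost every $x\in F$.
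\end{theorem}

\begin{theorem}[Weak compactness; \cite{Mat95}, 1.23 and 1.24]\label{weak}
Let $\mu_j$ be Borel measures on $X$ with $\sup_j\mu_j(B(0,R))<\infty$ for every $R$. Then there is a Radon measure $\nu$ such that, along a subsequence, $\nu(U)\leq\liminf_j\mu_j(U)$ for all open $U$ and $\nu(F)\geq\limsup_j\mu_j(F)$ for all compact $F$.
\end{theorem}

\begin{theorem}[Hardy--Littlewood; \cite{Mat95}, 2.19]\label{maximal}
Let $W\subset X$ be an $m$-dimensional subspace. There is a constant $C_W$ such that, for every finite Borel measure $\sigma$ on $W$ and every $t>0$,
\begin{align*}
\lambda_W\big(\{z\in W~:~\sigma(B(z,r))>tr^m\mbox{ for some }r>0\}\big)\leq C_W\,\sigma(W)/t.
\end{align*}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main Arguments}\label{s:main}

\subsection{Reflections and Geometry}

We start with the measures that will arise as limits. The first step below is the only place where strict convexity is used.

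\begin{lemma}\label{plane}
Let $\nu$ be a Radon measure on $X$ whose support $T$ contains $0$. Suppose that $\nu(S)\leq|S|^m$ for all Borel sets $S$, and that $\nu(B(x,r))=(2r)^m$ for all $x\in T$ and $r>0$. Then $T$ is an $m$-dimensional linear subspace.
\end{lemma}

\begin{proof}
\emph{Step 1: if $a,b\in T$, then $2a-b\in T$.} After translating and rescaling, we may assume that $a=0$ and $\|b\|=1$. By strict convexity, $-b$ is the only point of $B(0,1)$ at distance $2$ from $b$. If $-b\notin T$, then by compactness there is an $s\in(0,\frac14)$ such that $\|p-b\|\leq2-5s$ for all $p\in T\cap B(0,1)$. The sets $T\cap B(0,1-2s)$ and $B(b,s)$ are disjoint, and their union has diameter at most $2-4s$. Measuring this union gives
\begin{align*}
(2-4s)^m+(2s)^m\leq(2-4s)^m,
\end{align*}
which is false.

\emph{Step 2: $T$ contains a subspace $V$ at positive distance from $T\setminus V$.} Consider the closed additive group $G:=\{g\in X:T+g=T\}$. For $a\in T$, translation by $2a$ is the composition of the reflections about $0$ and $a$, each of which maps $T$ onto itself by Step 1. Hence $2T\subset G\subset T$.

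Let $V$ be the largest linear subspace contained in $G$, and let $V'$ be a complement of $V$. Then $0$ is isolated in $G\cap V'$. Otherwise there would be nonzero $g_i\in G\cap V'$ with $g_i\to0$ and $g_i/\|g_i\|\to e\in V'$, and then $te=\lim_i\lfloor t/\|g_i\|\rfloor g_i\in G$ for all real $t$, against the choice of $V$. As $G=V+(G\cap V')$, the set $G\setminus V$ has positive distance from $V$. So does $T\setminus V\subset\frac12(G\setminus V)$.

\emph{Step 3: $\dim V=m$ and $T=V$.} Let $k=\dim V$, and let $\nu_V$ be the restriction of $\nu$ to $V$. By Step 2, if $r$ is small, then $\nu_V(B(x,r))=(2r)^m$ for all $x\in V$. For fixed $R>0$ and small $r$, Fubini's theorem gives
\begin{align*}
(2R)^k(2r)^m=\int_{B(0,R)}\nu_V(B(x,r))\,d\lambda_V(x)=\int\lambda_V\big(B(0,R)\cap B(y,r)\big)\,d\nu_V(y),
\end{align*}
and therefore
\begin{align*}
\nu_V(B(0,R-r))\leq(2R)^k(2r)^{m-k}\leq\nu_V(B(0,R+r)).
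\end{align*}
The outer terms have positive, finite limits as $r\to0$. It follows that $k=m$, and then that $\nu_V(B(0,R))\geq(2R)^m=\nu(B(0,R))$. Since $R$ was arbitrary, $\nu$ is carried by $V$, and $T=V$.
\end{proof}

\subsection{Approximation}

The next definition is a rescaled version of the almost uniform subsets in \cite{Mat75,Wil}.

\begin{definition}
Let $0<\delta<1$. A Borel measure $\mu$ on $X$ and a compact set $K$ containing $0$ form a $\delta$-uniform pair if
\begin{align}
\mu(S)&\leq(1+\delta)|S|^m&&\mbox{for all Borel sets }S,\label{upper}\\
\mu(B(x,r))&\geq(1-\delta)(2r)^m&&\mbox{for all }x\in K\mbox{ and }0<r\leq1/\delta.\label{lower}
\end{align}
A sequence of $\delta_j$-uniform pairs $(\mu_j,K_j)$ is admissible if $\delta_j\to0$ and
\begin{align}\label{rest}
\mu_j(B(0,R)\setminus K_j)\to0\qquad\mbox{for every }R>0.
\end{align}
\end{definition}

The \emph{magnification} of $(\mu,K)$ about $a\in K$ at scale $\rho$ is the pair formed by the measure $S\mapsto\rho^{-m}\mu(a+\rho S)$ and the set $(K-a)/\rho$. If $\rho\leq1$, a magnification of a $\delta$-uniform pair is again $\delta$-uniform.

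\begin{lemma}\label{uniform}
Let $0<\delta<1$, and let $E$ be $\Hm$-measurable with $\Hm(E)<\infty$ and $\Theta^m_*(E,x)>1-\delta$ for $\Hm$-almost every $x\in E$. If $E$ is not $m$-rectifiable, then there is a $\delta$-uniform pair $(\mu,K)$ such that $K$ is purely $m$-unrectifiable and $\mu(B(0,1/\delta)\setminus K)\leq\delta$.
\end{lemma}

\begin{proof}
By Theorem \ref{density}, the density hypothesis passes to measurable subsets. We may therefore assume that $E$ is a purely $m$-unrectifiable Borel set of positive measure.

We obtain \eqref{upper} by the usual exhaustion argument. Choose $R$ with $(1+\delta)\Hm_R(E)>\Hm(E)$. Take a maximal disjoint family of Borel sets $S_i\subset E$ with $|S_i|\leq R$ and $\Hm(S_i)>(1+\delta)|S_i|^m$. It is countable, since its members have positive measure. It does not cover almost all of $E$, since
\begin{align*}
\sum_i|S_i|^m\leq\frac{\Hm(E)}{1+\delta}<\Hm_R(E).
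\end{align*}
Hence there is a Borel set $F\subset E\setminus\bigcup_iS_i$ of positive measure with $|F|\leq R$. By maximality, the restriction $\mu$ of $\Hm$ to $F$ satisfies \eqref{upper}.

Since $\Theta^m_*(F,x)>1-\delta$ almost everywhere on $F$, there are $r_0>0$ and a compact set $K\subset F$ of positive measure such that $\mu(B(x,r))\geq(1-\delta)(2r)^m$ for $x\in K$ and $r\leq r_0$. By Theorem \ref{density}, some $a\in K$ has $\Theta^m(F\setminus K,a)=0$. The magnification of $(\mu,K)$ about $a$ at any sufficiently small scale is the required pair.
\end{proof}

\begin{lemma}\label{limit}
Every admissible sequence $(\mu_j,K_j)$ has a subsequence along which $K_j\to V$ for some $m$-dimensional linear subspace $V$.
\end{lemma}

\begin{proof}
By \eqref{upper}, we may pass to a subsequence with a limit $\nu$ as in Theorem \ref{weak}. Let $T$ be the support of $\nu$. Applying \eqref{upper} to the open $\varepsilon$-neighborhood of a Borel set $S$ and letting $\varepsilon\to0$, we get $\nu(S)\leq|S|^m$.

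If $x$ is a cluster point of a sequence $x_j\in K_j$ and $0<s<r$, then $B(x_j,s)\subset B(x,r)$ for infinitely many $j$, and \eqref{lower} gives $\nu(B(x,r))\geq(2s)^m$. Thus $\nu(B(x,r))=(2r)^m$ for all $r$, and $x\in T$. In particular, $0\in T$. Conversely, if $x\in T$ and $U$ is an open ball about $x$, then $\liminf_j\mu_j(U\cap K_j)\geq\nu(U)>0$ by \eqref{rest}, so $x$ is the limit of a sequence $x_j\in K_j$. This shows that $K_j\to T$ and that Lemma \ref{plane} applies to $\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Projections}\label{s:proj}

The following proposition does the work of both classical projection lemmas.

\begin{proposition}\label{proj}
In an admissible sequence $(\mu_j,K_j)$, the sets $K_j$ cannot all be purely $m$-unrectifiable.
\end{proposition}

\begin{proof}
Suppose that they are. We pass to subsequences without changing notation. By Lemma \ref{limit}, we may assume that $K_j\to W$, where $W$ is an $m$-dimensional subspace. Fix a linear projection $P$ of $X$ onto $W$, put $B_0:=B(0,2)$, and choose positive numbers $\varepsilon_j\to0$ with $\mu_j(B_0\setminus K_j)\leq\varepsilon_j$.

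\emph{Step 1: the fiber.} Let
\begin{align*}
A_j:=\big\{x\in K_j~:~\|P(y-x)\|\geq\varepsilon_j\|y-x\|\mbox{ for all }y\in K_j\cap B(x,\varepsilon_j)\big\}.
\end{align*}
On each subset of $A_j$ of diameter at most $\varepsilon_j$, the map $P$ has a Lipschitz inverse. So $A_j$ is $m$-rectifiable, hence $\Hm$-null, and $\lambda_W(P(A_j))=0$. By \eqref{upper}, the measures on $W$ defined by
\begin{align*}
\sigma_j(S):=\mu_j\big(B_0\cap P^{-1}(S)\big)+\varepsilon_j^{-1}\mu_j\big((B_0\setminus K_j)\cap P^{-1}(S)\big)
\end{align*}
have total mass at most $2\cdot4^m+1$. Theorem \ref{maximal} therefore gives a constant $C$, independent of $j$, and points $z_j\in(W\cap B(0,1))\setminus P(A_j)$ such that $\sigma_j(B(z_j,r))\leq Cr^m$ for all $r>0$. For the cylinders $Z_j(r):=\{x\in B_0:\|Px-z_j\|\leq r\}$, this implies
\begin{align}\label{cyl}
\mu_j(Z_j(r))\leq Cr^m\quad\mbox{and}\quad\mu_j(Z_j(r)\setminus K_j)\leq C\varepsilon_jr^m\qquad\mbox{for all }r>0.
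\end{align}

\emph{Step 2: the magnification.} Let $x_j$ minimize $\|Px-z_j\|$ over $x\in K_j\cap B_0$. We may assume that $z_j\to z$ and that $x_j$ converges. Since $z\in W\cap B(0,1)$ is a limit of points of $K_j$, minimality gives $Px_j\to z$. The limit of $x_j$ lies in $W$, where $P$ is the identity, so $x_j\to z$. Along a subsequence, one of the following cases holds for all $j$.
\begin{enumerate}
\item[(a)] $Px_j\neq z_j$. We set $\rho_j:=\|z_j-Px_j\|$.
\item[(b)] $Px_j=z_j$. Then $x_j\notin A_j$, so there is a $y_j\in K_j\cap B(x_j,\varepsilon_j)$ with $\|P(y_j-x_j)\|<\varepsilon_j\|y_j-x_j\|$. We set $\rho_j:=\|y_j-x_j\|$.
\end{enumerate}
In either case $0<\rho_j\to0$ and $\|Px_j-z_j\|\leq\rho_j$. As $x_j\to z\in B(0,1)$, for each fixed $R$ and all large $j$ we have
\begin{align}\label{inside}
B(x_j,R\rho_j)\subset Z_j\big((1+R\|P\|)\rho_j\big)\subset B_0.
\end{align}
Let $(\mu_j',K_j')$ be the magnification of $(\mu_j,K_j)$ about $x_j$ at scale $\rho_j$. For large $j$, \eqref{cyl} and \eqref{inside} give
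\begin{align*}
\mu_j'(B(0,R)\setminus K_j')\leq C\varepsilon_j(1+R\|P\|)^m.
\end{align*}
The new sequence is thus admissible, once the terms with $\rho_j>1$ are discarded. By Lemma \ref{limit}, we may assume that $K_j'\to V$, where $V$ is an $m$-dimensional subspace.

\emph{Step 3: $P|_V\colon V\to W$ is not an isomorphism.} In case (a), we may assume that the unit vectors $u_j:=(z_j-Px_j)/\rho_j$ converge to some $u\in W$. Any $v\in V$ is the limit of points $v_j\in K_j'$. For large $j$ we have $x_j+\rho_jv_j\in K_j\cap B_0$ by \eqref{inside}, so the minimality of $x_j$ gives $\|Pv_j-u_j\|\geq1$. Hence $Pv\neq u$, and $P|_V$ is not surjective. In case (b), the unit vectors $(y_j-x_j)/\rho_j\in K_j'$ have a cluster point. It lies in $V$ and in the kernel of $P$, so $P|_V$ is not injective.

\emph{Step 4: the contradiction.} Since $\dim V=\dim W$, in both cases there is a $v\in V$ with $Pv=0$ and $\|v\|=3$. Fix a positive integer $N$, and for $i=1,\dots,N$ choose $v_{i,j}\in K_j'$ with $v_{i,j}\to iv$. For large $j$, the $N$ balls $B(x_j+\rho_jv_{i,j},\rho_j)$ are disjoint, have their centers in $K_j$, and lie in $B_0$. Because $Pv_{i,j}\to0$, they even lie in $Z_j((2+\|P\|)\rho_j)$. From \eqref{lower} and \eqref{cyl} we get
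\begin{align*}
N(1-\delta_j)(2\rho_j)^m\leq C(2+\|P\|)^m\rho_j^m.
\end{align*}
Dividing by $\rho_j^m$ and letting $j\to\infty$, we find that $2^mN\leq C(2+\|P\|)^m$ for every $N$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}\label{s:argument}

It remains to put Lemma \ref{uniform} and Proposition \ref{proj} together, and to recall why rectifiable sets have density one.

\begin{proof}[Proof of Theorem \ref{gapthm}]
Suppose that the statement fails for $\delta=1/j$, for every $j\geq2$. Lemma \ref{uniform} then provides $(1/j)$-uniform pairs $(\mu_j,K_j)$ with $K_j$ purely $m$-unrectifiable and $\mu_j(B(0,j)\setminus K_j)\leq1/j$. They form an admissible sequence, contrary to Proposition \ref{proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Density one implies rectifiability by Theorem \ref{gapthm}. The other implication is a special case of \cite{Kir}, and we include the standard argument.

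Let $V$ be an $m$-dimensional subspace. If $S\subset V$ is compact, then $\frac12(S-S)\subset B(0,|S|/2)$, so the Brunn--Minkowski inequality gives $\lambda_V(S)\leq\lambda_V(\frac12(S-S))\leq|S|^m$. Consequently $\Hm\geq\lambda_V$ on $V$.

Next let $M\subset X$ be an $m$-dimensional $C^1$ submanifold with tangent space $V$ at $x\in M$. There is a $C^1$ map $\varphi$ from a neighborhood of $0$ in $V$ into $M$ such that $\varphi(0)=x$ and $D\varphi(0)$ is the inclusion of $V$ in $X$. Given $\varepsilon\in(0,1)$, for all small $r$ this map changes distances in $V\cap B(0,r)$ by factors between $1-\varepsilon$ and $1+\varepsilon$. Thus
\begin{align*}
\Hm\big(M\cap B(x,(1+\varepsilon)r)\big)\geq(1-\varepsilon)^m\,\Hm(V\cap B(0,r))\geq(1-\varepsilon)^m(2r)^m,
\end{align*}
and so $\Theta^m_*(M,x)\geq1$.

If $E$ is $m$-rectifiable, then almost all of $E$ is covered by countably many $m$-dimensional $C^1$ submanifolds $M$ \cite[3.2.29]{Fed}, which we may take to have finite measure. At almost every $x\in E\cap M$, Theorem \ref{density} gives
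\[
1\geq\Theta^{*m}(E,x)\geq\Theta^m_*(E,x)\geq\Theta^m_*(E\cap M,x)=\Theta^m_*(M,x)\geq1.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Bes} A.~S. Besicovitch, \emph{On the fundamental geometrical properties of linearly measurable plane sets of points (II)}, Math. Ann. \textbf{115} (1938), 296--329.

\bibitem{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. \textbf{39} (1990), 831--845.

\bibitem{DL} C. De Lellis, \emph{Rectifiable Sets, Densities and Tangent Measures}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{JM} A. Julia and A. Merlo, \emph{On sets with unit Hausdorff density in homogeneous groups}, Forum Math. Sigma \textbf{11} (2023); arXiv:2203.16471.

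\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{Mar} J.~M. Marstrand, \emph{Hausdorff two-dimensional measure in 3-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 91--108.

\bibitem{Mat75} P. Mattila, \emph{Hausdorff $m$ regular and rectifiable sets in $n$-space}, Trans. Amer. Math. Soc. \textbf{205} (1975), 263--274.

\bibitem{Mat95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Pig} A. Pigati, \emph{Gaussian rigidity and width of measures, with an application to Preiss's theorem}, arXiv:2610.20385 (2026).

\bibitem{Pre} D. Preiss, \emph{Geometry of measures in $\mathbb{R}^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\bibitem{PT} D. Preiss and J. Ti\v{s}er, \emph{On Besicovitch's $\frac12$-problem}, J. London Math. Soc. (2) \textbf{45} (1992), 279--287.

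\bibitem{Wil} B. Wilson, \emph{Density properties of sets in finite-dimensional, strictly convex Banach spaces}, arXiv:2310.10031 (2023).

\end{thebibliography}

\end{document}
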